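\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathbb S}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\baselineskip=15.5pt

\title[Polynomial inequalities for vector bundles]{Polynomial inequalities and
\'etale triviality of holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By theorems of Nori and Biswas, a holomorphic vector bundle $E$ on a compact complex manifold
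is trivialized by a finite \'etale covering if $P(E)\cong Q(E)$ for two distinct polynomials
$P,Q$. We replace the isomorphism by a homomorphism of which only the rank on one fiber is known.
For bundles of rank $r$ and degree zero we find, for all $P$ and $Q$, the exact rank above which
\'etale triviality follows. In particular, injectivity or surjectivity on one fiber suffices
whenever $P-Q$ has a real root in $[r,\infty)$. For bundles of any degree, we show that the
homomorphisms $P(E)\to Q(E)$ surjective at a given point are governed by the sign of $P-Q$ on an
explicit interval. This interval is bounded exactly when $E$ is semiample at the point, and it is
a single point exactly when $E$ is \'etale trivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $r\geq 1$ on a compact connected complex manifold
$M$. For $P(t)=\sum a_it^i\in\N[t]$, where $\N=\{0,1,2,\ldots\}$, put
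$$
P(E)\,=\,\bigoplus_i\,(E^{\otimes i})^{\oplus a_i}.
$$
The bundle $E$ is \textit{finite} if $P(E)\cong Q(E)$ for some $P\neq Q$. It is
\textit{\'etale trivial} if it becomes trivial on a finite \'etale covering of $M$.

Nori showed that these two properties agree on complex projective varieties \cite{No1},
\cite{No2}. His theorem was extended to K\"ahler manifolds in \cite{BHS}, to Gauduchon
astheno-K\"ahler manifolds in \cite{BP}, and to all compact complex manifolds by Biswas \cite{Bi}.
Biswas and O'Sullivan \cite{BO} then proved it, also equivariantly, on complex spaces with only
constant functions. The structure theorem for numerically flat bundles, on which \cite{BHS} and
\cite{BP} rest, is now known on every compact complex manifold \cite[Theorem 5.3]{CDM}.

These extensions of Nori's theorem enlarge the class of base spaces, and they all assume an
isomorphism $P(E)\cong Q(E)$. Here we weaken that assumption. To our knowledge, the three theorems
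below are new even for curves.

Degrees are taken with respect to any one Gauduchon metric. Let $J(r)$ be Jordan's constant: each
finite subgroup of $\GL(r,\C)$ has an abelian subgroup of index at most $J(r)$.

\begin{theorem}\label{thmA}
Suppose that $E$ has degree zero. Then $E$ is \'etale trivial if and only if there are distinct
$P,Q\in\N[t]$ such that
\begin{enumerate}
\item $P-Q$ has a real root in $[r,\infty)$, and
\item some homomorphism $P(E)\to Q(E)$ is injective or surjective on at least one fiber.
\end{enumerate}
In that case $E$ is trivialized by an \'etale covering of degree at most $J(r)\,n^r$, where
$n=\max(\deg P,\deg Q)$.
\end{theorem}

This contains the theorem of \cite{Bi}, because a finite bundle has degree zero
\cite[Lemma 3.3]{Bi} and an isomorphism forces $P(r)=Q(r)$.

Maximal rank is in general more than is needed, and we determine exactly what is needed. For
$w=(w_1,\ldots,w_r)\in\Z^r$ write
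\begin{equation}\label{chi}
\chi_w(z)=\sum_{i=1}^r z^{w_i},\qquad P(\chi_w(z))=\sum_{j\in\Z}p_jz^j,\qquad
Q(\chi_w(z))=\sum_{j\in\Z}q_jz^j,
\end{equation}
and set
$$
\rho(w)\,=\,\min_{c\in\Z}\Big(\sum_{j<c}p_j+\sum_{j\geq c}q_j\Big),\qquad
\rho^{\rm gr}(w)\,=\,\sum_j\min(p_j,q_j).
$$
Let $\rho_r(P,Q)$ be the largest of the integers $\rho(w)$ with $w\neq0$ and $\sum w_i=0$, and
$\rho^{\rm gr}(w)$ with $w\neq 0$. Finding it is a finite computation, since $\rho(w)$ and
$\rho^{\rm gr}(w)$ depend only on the signs of finitely many linear forms in $w$.

\begin{theorem}\label{thmB}
Let $P,Q\in\N[t]$, and suppose that $E$ has degree zero. If a homomorphism $P(E)\to Q(E)$ has
rank greater than $\rho_r(P,Q)$ on some fiber, then $E$ is \'etale trivial.

The bound is optimal for all $P$, $Q$ and $r$: the rank $\rho_r(P,Q)$ is attained on an elliptic
curve by a bundle of rank $r$ and degree zero which is not \'etale trivial.
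\end{theorem}

For example, it suffices that slightly more than half of one fiber of a high tensor power of $E$
be spanned by images of low tensor powers (Corollary \ref{half}).

Finally we drop the assumption on the degree. Fix $x\in M$. Call $E$ \textit{semiample at} $x$
if, for some $m\geq1$, the global sections of $\Sym^mE$ have no common zero on
$E_x^*\setminus\{0\}$. Let $\kappa_n$ be the rank of the evaluation map
$H^0(M,(E^*)^{\otimes n})\to(E_x^*)^{\otimes n}$, and define
\begin{equation}\label{interval}
\alpha_x(E)=\sup_{n\geq1}\kappa_n^{1/n},\qquad
I_x(E)=\begin{cases}
[\alpha_x(E),\,r]&\text{if $E$ is semiample at $x$,}\\
[\alpha_x(E),\,\infty)&\text{otherwise.}
\end{cases}
\end{equation}
For a line bundle on a curve, this interval is $[0,1]$ in positive degree and $[1,\infty)$ in
negative degree. In degree zero it is $\{1\}$ or $[0,\infty)$, according as the order of the bundle
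is finite or infinite.

\begin{theorem}\label{thmC}
Let $E$ have any degree, and let $P,Q\in\N[t]$ be distinct.
\begin{enumerate}
\item If some homomorphism $P(E)\to Q(E)$ is surjective at $x$, then $P\geq Q$ on $I_x(E)$, and
$P>Q$ on the interior of $I_x(E)$.
\item If $P>Q$ on $I_x(E)$, then for some $R=k(1+t)^N$ with $k\geq1$ there is a homomorphism
$(RP)(E)\to(RQ)(E)$ which is surjective at $x$.
\item If $E$ is \'etale trivial, then $I_x(E)=\{r\}$. Otherwise $I_x(E)$ has length at least one.
\end{enumerate}
\end{theorem}

An isomorphism $P(E)\cong Q(E)$ gives $P=Q$ on $I_x(E)$, so the theorem of \cite{Bi} also follows
from (1) and (3). The factor $R$ cannot be omitted in (2), as a nontrivial line bundle of finite
order shows for $P=2$ and $Q=1$. Up to this factor, the only case left undecided by (1) and (2) is
that of equality at an endpoint.

Along the way we show that $E$ is semiample if and only if some tensor power of $E$ is a quotient
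of a direct sum of lower tensor powers (Theorem \ref{semiample}). Thus semiampleness is the
one-sided form of finiteness. This links Nori's theorem to the results of Fujiwara \cite{Fu},
Esposito--Mistretta \cite[Theorem 3.10]{EM} and Biswas--Nagaraj \cite{BN} on \'etale triviality of
semiample bundles.

The proofs use neither the Hermitian--Einstein metrics of \cite{Bi} nor the splitting theorem for
tensor categories used in \cite{BO}. We apply invariant theory to the value of the homomorphism at
one point, and the arguments work on complex spaces (Theorems \ref{main} and \ref{ineq}). Studying
sections of associated bundles in this way goes back to Bogomolov \cite{Bo} and
Ramanan--Ramanathan \cite{RR}. The form of Theorem \ref{thmC} is modeled on the comparison
theorems of Strassen \cite{St} and Fritz \cite{Fr} for preordered semirings. To identify the left
endpoint, we adapt the passage from an optimal one-parameter subgroup to its centralizer
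\cite{Ke}, \cite{Ne}, \cite{RR}, and we count covariants by entropy as in \cite{CVZ}.

\section{Associated bundles and invariants}

\subsection{Frames}

From now on $X$ is a nonempty complex space, possibly noncompact or nonreduced, and $E$ is a
holomorphic vector bundle of rank $r\geq1$ on it. We say that $X$ \textit{has only constant
functions} if each holomorphic function takes the same value at all points of $X$. Compact
connected spaces have this property.

Put $V=\C^r$ and $G=\GL(V)$. All representations are algebraic and finite dimensional. Let
$F\to X$ be the frame bundle of $E$, and let $W_E$ be the bundle associated to a representation $W$
of $G$. A section $\varphi$ of $W_E$ is a holomorphic map $\widetilde\varphi:F\to W$ satisfying
$\widetilde\varphi(eg)=g^{-1}\widetilde\varphi(e)$. The vectors $\widetilde\varphi(e)$, for the
frames $e$ at a point $x$, will be called the \textit{values} of $\varphi$ at $x$. They form one
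$G$-orbit. A homomorphism $P(E)\to Q(E)$ is a section of $W_E$ for $W=\Hom(P(V),Q(V))$.

A \textit{covariant} is a $G$-equivariant polynomial map $h:W\to W'$. It takes a section $\varphi$
of $W_E$ to a section $h(\varphi)$ of $W'_E$.

\begin{lemma}\label{reduction}
Suppose that all values of a section $\varphi$ of $W_E$ lie in one orbit $Gv$, and that the
stabilizer $\Gamma$ of $v$ is finite. Then $E$ has a reduction of structure group to $\Gamma$.
Hence it is trivialized by an \'etale covering of degree $|\Gamma|$.
\end{lemma}

\begin{proof}
Let $U\subset W$ be a $\Gamma$-stable complement to the tangent space of $Gv$ at $v$. The orbit is
a locally closed submanifold, so $0\in U$ has a $\Gamma$-stable neighborhood $U'$ with
$Gv\cap(v+U')=\{v\}$. The map
$$
a:G\times U'\longrightarrow W,\qquad (g,u)\longmapsto g(v+u),
$$
is a local biholomorphism at $(1,0)$.

Let $Y=\widetilde\varphi^{-1}(v+U')$, a locally closed complex subspace of $F$. Its points are the
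frames $e$ with $\widetilde\varphi(e)=v$, so $\Gamma$ acts simply transitively on each fiber of
$Y\to X$. Take $e\in Y$ and a local section $\sigma$ of $F$ through $e$. In the trivialization of
$F$ given by $\sigma$, the map $Y\to X$ is the base change of $a$ along
$\widetilde\varphi\circ\sigma$, and $e$ lies over $(1,0)$. So $Y\to X$ is a local isomorphism at
$e$. Therefore $Y\subset F$ is a principal $\Gamma$-bundle over $X$.
\end{proof}

\subsection{One-parameter subgroups}

Let a reductive group $K$ act linearly on $W$. A one-parameter subgroup $\lambda:\C^*\to K$ will
be called \textit{admissible} for $v\in W$ if $\lim_{z\to0}\lambda(z)v$ exists. This means that $v$
has no component of negative weight. We use the following standard results.

\begin{theorem}\label{git}
Let $v\in W$.
\begin{enumerate}
\item The ring $\C[W]^K$ is finitely generated. Given two disjoint $K$-stable Zariski closed
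subsets of $W$, some invariant equals $0$ on the first and $1$ on the second
\cite[Ch.~1, \S2]{MFK}.
\item (Hilbert--Mumford criterion.) If a $K$-stable Zariski closed subset meets $\overline{Kv}$,
then it contains $\lim_{z\to0}\lambda(z)v$ for some admissible $\lambda$ \cite[Theorem 1.4]{Ke}.
\item If $v$ is fixed by a torus $T\subset K$, and the orbit of $v$ under the centralizer of $T$ is
closed, then $Kv$ is closed \cite{Lu}.
\end{enumerate}
\end{theorem}

Luna's criterion (3) is usually stated for the normalizer, in which the centralizer of a torus has
finite index.

\begin{lemma}\label{stable}
Suppose that no nontrivial one-parameter subgroup of $K$ is admissible for $v$. Then the
stabilizer of $v$ is finite, and every $v'$ with $h(v')=h(v)$ for all $h\in\C[W]^K$ lies in $Kv$.
\end{lemma}

\begin{proof}
Theorem \ref{git}(2), applied to $\overline{Kv}\setminus Kv$, shows that $Kv$ is closed. By
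Matsushima's theorem the stabilizer is reductive. It contains no nontrivial one-parameter subgroup,
so it is finite. Theorem \ref{git}(1) gives $Kv\subset\overline{Kv'}$. Since $\dim Kv=\dim K$, the
two orbits coincide.
\end{proof}

\begin{corollary}\label{stablesection}
Suppose that $X$ has only constant functions. If a section $\varphi$ of $W_E$ has a value for which
no nontrivial one-parameter subgroup of $G$ is admissible, then $E$ is \'etale trivial.
\end{corollary}

\begin{proof}
For $h\in\C[W]^G$ the function $h(\varphi)$ takes a single value. Apply Lemma \ref{stable} and then
Lemma \ref{reduction}.
\end{proof}

\subsection{Multiplicities in tensor powers}

For a partition $\mu=(\mu_1\geq\cdots\geq\mu_r\geq0)$ of $n=|\mu|$, let $\Sch_\mu V$ be the
irreducible representation of highest weight $\mu$. Its multiplicity in $V^{\otimes n}$ is
$$
m_\mu\,=\,\frac{n!}{\ell_1!\cdots\ell_r!}\prod_{i<j}(\ell_i-\ell_j),\qquad \ell_i=\mu_i+r-i
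$$
\cite[Lectures 4 and 6]{FH}. Write $H(y)=-\sum y_i\log y_i$ for the entropy of a probability vector
$y$. For $\mu\neq0$, Stirling's formula gives
\begin{equation}\label{entropy}
\lim_{j\to\infty}\frac{\log m_{j\mu}}{j|\mu|}\,=\,H(\mu/|\mu|).
\end{equation}

\section{Ranks of filtered homomorphisms}

Fix $P,Q\in\N[t]$ and put $f=P-Q$. Let $\lambda$ be a one-parameter subgroup of $G$ with weights
$w\in\Z^r$ on $V$. The numbers $p_j$ and $q_j$ in \eqref{chi} are the dimensions of its weight
spaces in $P(V)$ and $Q(V)$. It is admissible for a linear map $v:P(V)\to Q(V)$ exactly when $v$
does not lower weights, and it fixes $v$ exactly when $v$ preserves weights.

\begin{lemma}\label{konig}
The largest rank of a map $v$ for which $\lambda$ is admissible is $\rho(w)$. The largest rank of a
map fixed by $\lambda$ is $\rho^{\rm gr}(w)$.
\end{lemma}

\begin{proof}
The second statement is clear. If $\lambda$ is admissible for $v$, then $v$ maps the part of weight
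$\geq c$ into the part of weight $\geq c$. So its rank is at most
$\sum_{j<c}p_j+\sum_{j\geq c}q_j$ for every $c$.

Conversely, choose bases of weight vectors. Join a basis vector of $P(V)$ of weight $j$ to every
basis vector of $Q(V)$ of weight at least $j$. Consider a set of vertices meeting all edges. Let $c$
be the least weight of a basis vector of $P(V)$ outside this set; if there is none, take $c$ very
large. The set contains all basis vectors of $P(V)$ of weight $<c$ and all those of $Q(V)$ of
weight $\geq c$. So it has at least $\rho(w)$ elements. By K\"onig's theorem there is a matching
with $\rho(w)$ edges, and it defines the required map.
\end{proof}

In particular $\rho^{\rm gr}(w)\leq\rho(w)\leq Q(r)$. Note also that
$\rho^{\rm gr}(-w)=\rho^{\rm gr}(w)$.

\begin{lemma}\label{positive}
Suppose that $f\neq0$, $w\neq0$ and $\rho(w)=Q(r)$. Then $f(\chi_w(z))>0$ for $0<z<1$. Moreover:
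\begin{enumerate}
\item if some $w_i$ is negative, then $f>0$ on $(r,\infty)$;
\item if no $w_i$ is negative, then $f>0$ on $(r-1,r)$;
\item if $f'(r)\sum_i w_i=0$, then $f(r)>0$.
\end{enumerate}
\end{lemma}

By Lemma \ref{konig}, the equality $\rho(w)=Q(r)$ holds whenever $\lambda$ is admissible for a
surjective map.

\begin{proof}
The equality says that $D_c:=\sum_{j\leq c}(p_j-q_j)$ is nonnegative for all $c$. We have $D_c=0$
for $c\ll0$ and $D_c=f(r)$ for $c\gg0$, and
\begin{equation}\label{abel}
f(\chi_w(z))\,=\,(1-z)\sum_cD_cz^c\qquad(0<z<1).
\end{equation}
Since $\chi_w$ is nonconstant and $f\neq0$, the left side is not identically zero. Hence some $D_c$
is positive, which proves the first assertion.

Now $\chi_w(1)=r$. As $z\to0$, the function $\chi_w(z)$ tends to $\infty$ in case (1), and to a
number at most $r-1$ in case (2). The intermediate value theorem gives (1) and (2).

We know that $f(r)\geq0$. If $f(r)=0$, the sum in \eqref{abel} is finite, and differentiating at
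$z=1$ gives $f'(r)\sum w_i=-\sum D_c<0$. This proves (3).
\end{proof}

\begin{proposition}\label{estimates}\mbox{}
\begin{enumerate}
\item If $f$ is nonzero and has a real root in $[r,\infty)$, then
$$\rho_r(P,Q)\,<\,\min(P(r),Q(r)).$$
\item If $\deg P\leq m<n$, then $\rho_r(P,t^n)\leq\big(\frac12+(m+1)\sqrt{r/n}\,\big)\,r^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Replacing $w$ by $-w$ shows that $\rho_r(P,Q)=\rho_r(Q,P)$. So it is enough to exclude
$\rho_r(P,Q)=Q(r)$. Let $w\neq0$.

If $\sum w_i=0$ and $\rho(w)=Q(r)$, then $f>0$ on $[r,\infty)$ by Lemma \ref{positive}(1),(3).
If $\rho^{\rm gr}(w)=Q(r)$, then $f(\chi_w(z))$ is a nonzero Laurent polynomial with nonnegative
coefficients, so $f(r)>0$. Also $\rho(w)=\rho(-w)=Q(r)$, and Lemma \ref{positive}(1), applied to
$w$ or to $-w$, gives $f>0$ on $(r,\infty)$. Both cases contradict the hypothesis.

(2) Since $\rho^{\rm gr}(w)\leq\rho(\pm w)$, it suffices to bound $\rho(w)$ for $w\neq0$ with mean
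$\overline w\leq0$. Then $b=\min w_i$ is negative, and all weights of $P(V)$ are at least $mb$.
Taking $c=mb$ in the definition of $\rho(w)$ gives
$$
r^{-n}\rho(w)\,\leq\,{\rm Prob}(w_{i_1}+\cdots+w_{i_n}\geq mb),
$$
where $i_1,\ldots,i_n$ are independent and uniform in $\{1,\ldots,r\}$. If all $w_i$ are equal,
this probability is zero. Otherwise put $y_i=(w_i-\overline w)/\max_j|w_j-\overline w|$. As
$mb-n\overline w\geq m(b-\overline w)$, the event above implies $y_{i_1}+\cdots+y_{i_n}\geq-m$.

The variable $y_{i_1}$ has mean zero, variance $\sigma^2\geq1/r$, and third absolute moment at most
$\sigma^2$. The Berry--Esseen inequality holds with constant $1$ \cite{vB}. So the distribution
function of the normalized sum differs from the standard normal one by at most
$1/(\sigma\sqrt n)$. Our probability is therefore at most
$$
\frac12+\frac{m}{\sigma\sqrt{2\pi n}}+\frac1{\sigma\sqrt n}\,\leq\,\frac12+(m+1)\sqrt{r/n}.
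\qedhere
$$
\end{proof}

\section{\'Etale triviality from one fiber}

\begin{theorem}\label{main}
Suppose that, for each $k\in\Z$, every section of $(\det E)^{\otimes k}$ that vanishes at one point
of $X$ vanishes at all points. Let $\varphi:P(E)\to Q(E)$ have rank greater than $\rho_r(P,Q)$ at
some point. Then $E$ has a reduction of structure group to a finite group of order at most
$J(r)\,n^r$, where $n=\max(\deg P,\deg Q)$.
\end{theorem}

\begin{proof}
Put $W=\Hom(P(V),Q(V))$, and let $v$ be a value of $\varphi$ of rank greater than $\rho_r(P,Q)$. By
Lemma \ref{konig}, no nontrivial one-parameter subgroup of $\SL(V)$ is admissible for $v$, and no
nontrivial one-parameter subgroup of $G$ fixes $v$.

Let $\Gamma\subset G$ be the stabilizer of $v$. By Lemma \ref{stable}, the homomorphism
$\det:\Gamma\to\C^*$ has finite kernel. So the identity component of $\Gamma$ is trivial or
isomorphic to $\C^*$. The second case has just been excluded, so $\Gamma$ is finite.

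We show next that any value $v'$ of $\varphi$ lies in $Gv$. We have
$$
\C[W]^{\SL(V)}=\bigoplus_{k\in\Z}A_k,\qquad
A_k=\{h\mid h(gu)=(\det g)^kh(u)\text{ for all }g\in G,\ u\in W\}.
$$
For $h\in A_k$, the section $h(\varphi)$ of $(\det E)^{\otimes k}$ vanishes at all points or at
none. Thus evaluation at $v$ and evaluation at $v'$ have the same kernel on $A_k$. The integers $k$
for which these functionals are nonzero form a submonoid $\Sigma\subset\Z$. For $k\in\Sigma$ there
is a unique $c_k\in\C^*$ with $h(v')=c_kh(v)$ for all $h\in A_k$, and $c_{k+l}=c_kc_l$.

The homomorphism $k\mapsto c_k$ extends to the subgroup generated by $\Sigma$, and then to $\Z$
because $\C^*$ is divisible. So $c_k=c^k$ for some $c\in\C^*$. Choose $g\in G$ with $\det g=c$. All
$\SL(V)$-invariants agree at $g^{-1}v'$ and $v$, and Lemma \ref{stable} gives $v'\in Gv$. By Lemma
\ref{reduction}, the structure group of $E$ reduces to $\Gamma$.

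It remains to bound $|\Gamma|$. The group $\Gamma$ is cut out in $G$ by the equations
$Q(g)v=vP(g)$, where $P(g)$ and $Q(g)$ denote the actions of $g$ on $P(V)$ and $Q(V)$. They have
degree at most $n$ in the entries of $g$, and $n\geq1$ because $\Gamma$ is finite. Take an abelian
subgroup $\Gamma'\subset\Gamma$ of index at most $J(r)$, and diagonalize it. Its elements are
isolated solutions of these equations in the space $\C^r$ of diagonal matrices. B\'ezout's theorem
gives $|\Gamma'|\leq n^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By the Poincar\'e--Lelong formula, a nonzero section of a line bundle of degree zero on $M$ has no
zeros. So Theorem \ref{main} applies.

For optimality, choose $w\neq0$ at which $\rho_r(P,Q)$ is attained. We take
$E=\bigoplus_iL^{\otimes w_i}$ for a line bundle $L$ on an elliptic curve, so that
$$
P(E)=\bigoplus_j(L^{\otimes j})^{\oplus p_j},\qquad Q(E)=\bigoplus_j(L^{\otimes j})^{\oplus q_j}.
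$$
If $\rho_r(P,Q)=\rho^{\rm gr}(w)$, let $L$ have degree zero and infinite order. Matching equal
summands gives a homomorphism of rank $\rho^{\rm gr}(w)$. If $\rho_r(P,Q)=\rho(w)$ with
$\sum w_i=0$, let $L$ have degree one. Choose a section $s$ of $L$ and a point $x$ with
$s(x)\neq0$. Using powers of $s$, every map on the fibers at $x$ that does not lower weights
extends to a homomorphism. By Lemma \ref{konig}, the rank $\rho(w)$ occurs.

In both cases $E$ has degree zero and has a line bundle of infinite order as a direct summand. So
it is not \'etale trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
A homomorphism as in the statement has rank $\min(P(r),Q(r))$ at some point. Proposition
\ref{estimates}(1) and Theorem \ref{main} give the covering and the bound on its degree.
Conversely, an \'etale trivial bundle is finite; this is the elementary direction of
\cite[Theorem 1.1]{Bi}. An isomorphism $P(E)\cong Q(E)$ satisfies both conditions.
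\end{proof}

Theorem \ref{thmB} and Proposition \ref{estimates}(2) give the following.

\begin{corollary}\label{half}
Let $E$ have degree zero on $M$, and let $0\leq m<n$. Suppose that the images of the homomorphisms
$E^{\otimes i}\to E^{\otimes n}$, $0\leq i\leq m$, span a subspace of dimension greater than
$\big(\frac12+(m+1)\sqrt{r/n}\,\big)r^n$ in some fiber. Then $E$ is \'etale trivial.
\end{corollary}

The constant $\frac12$ cannot be lowered. For $E=\mathcal O(1)\oplus\mathcal O(-1)$ on
$\mathbb P^1$, global sections span at least half of each fiber of each $E^{\otimes n}$.

\begin{remark}
The exponent $r$ in the bound $J(r)n^r$ is optimal. On an abelian variety of dimension $r$, let $E$
be a direct sum of $r$ line bundles which generate a subgroup $(\Z/m\Z)^r$ of the Picard group. Put
$n=r(m-1)+1$. Every monomial of degree $n$ in these line bundles has an exponent at least $m$. So
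$E^{\otimes n}$ is a quotient of $(E^{\otimes(n-m)})^{\oplus a}$ for all large $a$, and Theorem
\ref{thmA} applies. A covering that trivializes $E$ has degree at least $m^r\geq(n/r)^r$.
\end{remark}

\begin{remark}
Suppose that a complex Lie group acts on $X$ and $E$ and preserves $\varphi$. Then it preserves the
sections $h(\varphi)$ and the subspace $Y$ in Lemma \ref{reduction}. So Corollary
\ref{stablesection} and Theorem \ref{main} hold equivariantly, with hypotheses only on invariant
functions and sections. If $\varphi:P(E)\to Q(E)$ is an isomorphism and $P\neq Q$, no nontrivial
one-parameter subgroup is admissible for a value of $(\varphi,\varphi^{-1})$. Indeed, Lemma
\ref{positive} would make $f(\chi_w(z))$ both positive and negative. This recovers the \'etale
triviality of finite bundles in the generality of \cite{BO}.
\end{remark}

\section{Semiample bundles}

In this section $X$ is an arbitrary complex space.

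\begin{definition}
The bundle $E$ is \textit{semiample over} a subset $Z\subset X$ if, for some $m\geq1$, finitely many
global sections of $\Sym^mE$ have no common zero on $E_x^*\setminus\{0\}$ for any $x\in Z$.
\end{definition}

For compact $X$ and $Z=X$, this is the usual condition that $\mathcal O_{\mathbb P(E)}(1)$ be
semiample. For $Z=\{x\}$ it is semiampleness at $x$.

\begin{theorem}\label{semiample}
For a nonempty subset $Z\subset X$ the following are equivalent.
\begin{enumerate}
\item The bundle $E$ is semiample over $Z$.
\item For some $n\geq m\geq1$ and $a\geq1$, there is a homomorphism
$(E^{\otimes(n-m)})^{\oplus a}\to E^{\otimes n}$ surjective at all points of $Z$.
\item There are distinct $P,Q\in\N[t]$, with $P(t_0)\leq Q(t_0)$ for some real $t_0>r$, and a
homomorphism $\varphi:P(E)\to Q(E)$ surjective at all points of $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), with sections $s_1,\ldots,s_k$ of $\Sym^mE$. At a point $x\in Z$, any $r$ general linear
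combinations of them form a regular sequence in $\Sym E_x$. The ideal they generate contains all
forms of degree $d>r(m-1)$. For such $d$, multiplication by the $s_i$ is therefore a homomorphism
$$
(\Sym^{d-m}E)^{\oplus k}\longrightarrow\Sym^dE
$$
surjective over $Z$. Put $n=r^2(m-1)+1$. Each irreducible summand $\Sch_\mu V$ of $V^{\otimes n}$
has $\mu_1>r(m-1)$. By Pieri's rule it is a quotient of
$\Sym^{\mu_1}V\otimes V^{\otimes(n-\mu_1)}$. Also,
$\Sym^{\mu_1-m}V\otimes V^{\otimes(n-\mu_1)}$ is a quotient of $V^{\otimes(n-m)}$. Composing these
maps and summing over the summands gives (2).

Clearly (2) implies (3), with $P=at^{n-m}$, $Q=t^n$ and $t_0$ large.

Assume (3), and put $W=\Hom(P(V),Q(V))$. Grade $\C[W\times V^*]^G$ by the degree in the second
variable, and choose finitely many homogeneous generators. Let $h_1,\ldots,h_k$ be those of
positive degree, say of degrees $d_1,\ldots,d_k$. Each $h_i$ is a covariant $W\to\Sym^{d_i}V$, so it
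gives a section $h_i(\varphi)$ of $\Sym^{d_i}E$.

Let $v$ be a value of $\varphi$ at a point of $Z$, and let $0\neq\xi\in V^*$. Suppose that the
closure of $G(v,\xi)$ meets $W\times\{0\}$. By Theorem \ref{git}(2), some $\lambda$ admissible for
$v$ satisfies $\lambda(z)\xi\to0$. Then $\lambda$ has a negative weight on $V$. Since $v$ is
surjective, Lemma \ref{positive}(1) gives $P(t_0)>Q(t_0)$, a contradiction.

So by Theorem \ref{git}(1), some invariant vanishes on $W\times\{0\}$ but not at $(v,\xi)$. It lies
in the ideal generated by the $h_i$, hence $h_i(v,\xi)\neq0$ for some $i$. If $m$ is a common
multiple of the $d_i$, the sections $h_i(\varphi)^{m/d_i}$ give (1).
\end{proof}

\section{Polynomial inequalities satisfied by a vector bundle}

\subsection{Growth of covariants}

Let $W$ be a representation of $G$, and let $v\in W$. Denote by $K_n\subset(V^*)^{\otimes n}$ the
space of values at $v$ of all covariants $W\to(V^*)^{\otimes n}$, and put
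$$
\alpha(v)\,=\,\sup_{n\geq1}\,(\dim K_n)^{1/n}.
$$

\begin{proposition}\label{growth}
For every $\varepsilon>0$ there are a one-parameter subgroup admissible for $v$, with weights $w$,
and a number $z\in(0,1)$ such that $\chi_w(z)<\alpha(v)+\varepsilon$.
\end{proposition}

\begin{proof}
We first allow real weights. A diagonalizable endomorphism $A$ of $V$ with real eigenvalues acts on
$W$ through the Lie algebra of $G$. Call it admissible for $v$ if $v$ lies in the sum of its
eigenspaces with nonnegative eigenvalue.

For a fixed ordered basis of $V$, the admissible diagonal endomorphisms form a rational polyhedral
cone in $\R^r$. It is cut out by those weights of the diagonal torus which occur in $v$. As $W$ has
finitely many weights, only finitely many cones arise when the basis varies. Let $C$ be their union.
It suffices to find $w\in C$ with
\begin{equation}\label{goal}
\sum_ie^{-w_i}\,<\,\alpha(v)+\varepsilon.
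\end{equation}
Indeed, we may then take $w$ rational, choose $k\geq1$ with $kw\in\Z^r$, and use the weights $kw$
with $z=e^{-1/k}$.

\medskip
\noindent\textit{Step 1: A minimization problem.}
Fix an integer $N\geq2$, and put
$$
\eta(s)=\max(1-s/N,\,0)^N,\qquad\Theta(w)=\sum_i\eta(w_i).
$$
The function $\eta$ is $C^1$ and nonincreasing, and $\eta(s)\geq1-s$. Any $w$ with
$\Theta(w)\leq\Theta(0)=r$ therefore has all $w_i\geq1-r$.

By monotonicity, $\Theta$ has the same infimum on $C$ as on the closed set $C-\R_{\geq0}^r$. On the
latter set we may replace each $w_i$ by $\min(w_i,N)$. So the infimum is attained there, at a point
of $[1-r,N]^r$, and hence also at a point $w\in C$ dominating it. Put $\theta=\Theta(w)$. We claim
that
\begin{equation}\label{claim}
\theta\,\leq\,\alpha(v).
\end{equation}
As $N\to\infty$, the function $\eta(s)$ tends to $e^{-s}$ uniformly on $[1-r,\infty)$. So
\eqref{claim} for large $N$ implies \eqref{goal}. In proving it we may assume $\theta>0$.

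Put $b_i=-\eta'(w_i)=\max(1-w_i/N,0)^{N-1}$. Since $C$ is a cone, the derivative of $\Theta(sw)$ at
$s=1$ vanishes, that is, $\sum b_iw_i=0$. Hence
$$
\sum_ib_i^{N/(N-1)}\,=\,\theta\,=\,\sum_ib_i(1-w_i/N)\,=\,\sum_ib_i.
$$
So $b/\theta$ is a probability vector, and concavity of the logarithm gives
$$
\sum_i\frac{b_i}\theta\log b_i^{1/(N-1)}\,\leq\,\log\sum_i\frac{b_i^{N/(N-1)}}\theta\,=\,0.
$$
It follows that
\begin{equation}\label{jensen}
H(b/\theta)\,\geq\,\log\theta.
\end{equation}

\medskip
\noindent\textit{Step 2: Passing to the centralizer.}
Let $A$ be an endomorphism admissible for $v$ with eigenvalues $w$, ordered so that
$w_1\leq\cdots\leq w_r$. Let $V_1,\ldots,V_l$ be its eigenspaces in this order, and let
$L=\prod\GL(V_j)$ be its centralizer. Let $W_0\subset W$ be the kernel of $A$, and let $v_0$ be the
component of $v$ in $W_0$. Thus $v_0=\lim_{s\to\infty}e^{-sA}v$.

For a one-parameter subgroup $\nu$ of $L$, let $d_j(\nu)$ be the sum of its weights on $V_j$. Let
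$\Pi$ be the set of vectors $\mu\in\R^r$ with $\mu_1\geq\cdots\geq\mu_r\geq0$ which take a constant
value $\mu^{(j)}$ on the indices belonging to each $V_j$, and satisfy
\begin{equation}\label{levi}
\sum_j\mu^{(j)}d_j(\nu)\,\leq\,0\quad\text{for every $\nu:\C^*\to L$ admissible for $v_0$.}
\end{equation}
As before, the weights of such $\nu$ are the integral points of finitely many rational polyhedral
cones. So $\Pi$ is a rational polyhedral cone.

We have $b\in\Pi$. To see this, let $\nu$ be admissible for $v_0$, with infinitesimal generator
$B$. Then $B$ commutes with $A$, and $A+\delta B$ is admissible for $v$ when $\delta>0$ is small.
By minimality, the derivative of $\Theta$ along this path is nonnegative at $\delta=0$. This is
\eqref{levi} for $b$.

\medskip
\noindent\textit{Step 3: Construction of covariants.}
Let $\mu\neq0$ be an integral point of $\Pi$. Let $y\in\Sch_\mu V$ be a highest weight vector for a
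basis adapted to $V_1,\ldots,V_l$. The group $L$ acts on $y$ by the character
$\prod_j\det(g|_{V_j})^{\mu^{(j)}}$. By \eqref{levi}, no one-parameter subgroup of $L$ admissible
for $v_0$ contracts $y$ to zero. By Theorem \ref{git}(2), the closure of $L(v_0,y)$ in
$W_0\times\C y$ misses $W_0\times\{0\}$. It therefore contains a closed orbit $L(u,y')$ with
$y'\neq0$.

Let $T$ be the Zariski closure of $\{e^{sA}\mid s\in\R\}$. It is a torus with centralizer $L$, and
it fixes $W_0$ pointwise. Applying \eqref{levi} to the one-parameter subgroups of $T$ and their
inverses shows that $T$ fixes $y$. By Theorem \ref{git}(3), the orbit $G(u,y')$ is closed in
$W\times\Sch_\mu V$. It is disjoint from $W\times\{0\}$. Hence there is a $G$-invariant polynomial
$h$ on $W\times\Sch_\mu V$, homogeneous of some degree $d\geq1$ in the second variable, with
$h(u,y')\neq0$. As $e^{-sA}$ fixes $y$, invariance and continuity give
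$$
h(v,y)\,=\,h(v_0,y)\,=\,h(u,y')\,\neq\,0.
$$

For $j\geq1$, regard $h^j$ as a covariant $W\to(\Sym^{jd}\Sch_\mu V)^*$. The vector $y^{jd}$
generates a copy of $\Sch_{jd\mu}V$. Restricting to it gives a covariant $W\to(\Sch_{jd\mu}V)^*$
which is nonzero at $v$. For $n=jd|\mu|$, the representation $(V^*)^{\otimes n}$ contains a direct
sum of $m_{jd\mu}$ copies of its target. So $\dim K_n\geq m_{jd\mu}$, and \eqref{entropy} gives
$$
\alpha(v)\,\geq\,\exp H(\mu/|\mu|).
$$
Rational points are dense in $\Pi$, so $\alpha(v)\geq\exp H(b/\theta)$. Together with
\eqref{jensen}, this proves \eqref{claim}.
\end{proof}

\subsection{The interval of a vector bundle}

Suppose that $X$ has only constant functions. Fix $x\in X$, and define $\kappa_n$, $\alpha_x(E)$
and $I_x(E)$ as in \eqref{interval}. For vector bundles $A$ and $B$ on $X$, write $A\succeq B$ if
some homomorphism $A\to B$ is surjective at $x$. This relation is transitive and compatible with
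direct sums and tensor products.

\begin{lemma}\label{cancel}
If $A\oplus C\succeq B\oplus C$, then $A\succeq B$.
\end{lemma}

\begin{proof}
Let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be surjective at $x$, where
$d:C\to C$. Add a small general multiple of the identity to $d$. The homomorphism stays surjective
at $x$, and $d$ becomes invertible at $x$. The function $\det d$ takes a single value, so $d$ is an
automorphism. Then $a-bd^{-1}c:A\to B$ is surjective at $x$.
\end{proof}

\begin{lemma}\label{torsion}
If $\det E$ has finite order, then $\alpha_x(E)=r$.
\end{lemma}

\begin{proof}
Let $k$ be the order, and let $\mu=(k,\ldots,k)$. The bundle associated to $\Sch_{j\mu}V$ is a
trivial line bundle, so $\kappa_{jkr}\geq m_{j\mu}$. Now use \eqref{entropy}.
\end{proof}

\begin{theorem}\label{ineq}
The three statements of Theorem \ref{thmC} hold on every complex space $X$ with only constant
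functions.
\end{theorem}

\begin{proof}
Write $f=P-Q$, $\alpha=\alpha_x(E)$ and $I=I_x(E)$.

(1) Let $v$ be a value at $x$ of the given homomorphism $\varphi$. Surjectivity gives $f(r)\geq0$.
Applying covariants to $\varphi$ gives $\dim K_n\leq\kappa_n$, so $\alpha(v)\leq\alpha$.

Let $\alpha<t_0<r$. Proposition \ref{growth} provides a one-parameter subgroup admissible for $v$
such that $\chi_w(z)<t_0$ for some $z\in(0,1)$. Then $w\neq0$, and $\chi_w$ takes the value $t_0$
on $(0,1)$. So $f(t_0)>0$ by Lemma \ref{positive}. If $E$ is not semiample at $x$, then $f>0$ on
$(r,\infty)$ by Theorem \ref{semiample}. By continuity, $f\geq0$ on $I$.

It remains to show that $f(r)>0$ when $r$ is an interior point of $I$. In that case $\alpha<r$, so a
nontrivial admissible subgroup exists, as above. If $f(r)=0$, then $f$ has a local minimum at $r$,
so $f'(r)=0$. This contradicts Lemma \ref{positive}(3).

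(2) Let $\mathcal I\subset\Z[t]$ consist of the differences $P_1-Q_1$ with $P_1(E)\succeq Q_1(E)$.
It contains $\N[t]$, and it is stable under addition and under multiplication by $\N[t]$. It is
enough to show that $Rf\in\mathcal I$. Indeed, if $Rf=P_1-Q_1$ with $P_1(E)\succeq Q_1(E)$, then
$$
(RP)(E)\oplus Q_1(E)\,\cong\,(RQ)(E)\oplus P_1(E)\,\succeq\,(RQ)(E)\oplus Q_1(E),
$$
and Lemma \ref{cancel} applies.

The set $\mathcal I$ contains $t^n-\kappa_n$ for all $n\geq1$. At any point of $[0,\alpha)$, one of
these polynomials is negative.

Suppose that $E$ is semiample at $x$. Tensor the homomorphism in Theorem \ref{semiample}(2) with
powers of $E$ and iterate. We find $n_0$ such that, for every $n$, the fiber $E_x^{\otimes n}$ is
spanned by images of homomorphisms $E^{\otimes i}\to E^{\otimes n}$ with $i\leq n_0$. At most $r^n$
of them are needed, so
$$
r^n(1+t+\cdots+t^{n_0})-t^n\,\in\,\mathcal I.
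$$
Given $t_0>r$, for large $n$ this polynomial is negative at $t_0$ and has negative leading
coefficient.

Identify $[0,\infty]$ with $[0,1]$ by $s=1/(1+t)$. For $0\neq g\in\Z[t]$ put
$\widehat g(s)=s^{\deg g}g(t)$. This is a polynomial in $s$, and $\widehat g(0)$ is the leading
coefficient of $g$. If $I$ is unbounded, then $\widehat f(0)>0$. So in all cases the compact set
$\{\widehat f\leq0\}\subset[0,1]$ is covered by the open sets $\{\widehat g<0\}$ with
$g\in\mathcal I$. Choose $g_1,\ldots,g_l$ giving a finite subcover.

For a large constant $c$, the functions $F_j=c\max(-\widehat g_j,0)$ satisfy
$$
F_0\,:=\,\widehat f-\sum_{j=1}^lF_j\,\widehat g_j\,>\,0\quad\text{on }[0,1].
$$
By uniform approximation, we may replace $F_1,\ldots,F_l$ by polynomials with rational
coefficients, positive on $[0,1]$, while keeping $F_0>0$. By P\'olya's theorem
\cite[Theorem 56]{HLP}, for $0\leq j\leq l$ and all large $N$ the polynomial
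$(1+t)^NF_j(1/(1+t))$ has nonnegative coefficients. Clearing denominators, we obtain
$$
k(1+t)^Nf\,=\,h_0+\sum_{j=1}^lh_jg_j\qquad\text{with }h_0,\ldots,h_l\in\N[t].
$$
The right side lies in $\mathcal I$.

(3) Suppose that $\varpi:Y\to X$ is an \'etale covering of degree $d$ with $\varpi^*E$ trivial.
Taking norms shows that $(\det E)^{\otimes d}$ is trivial, so $\alpha=r$ by Lemma \ref{torsion}.
Given $0\neq\xi\in E_x^*$, choose a section $\sigma$ of $\varpi^*E$ with $\xi(\sigma(y))\neq0$ for
all $y\in\varpi^{-1}(x)$. The product of $\sigma$ over the sheets is a section of $\Sym^dE$ which
does not vanish at $\xi$. So $E$ is semiample at $x$, and $I=\{r\}$.

Conversely, suppose that $I$ has length less than one. Then $E$ is semiample at $x$, and
$\alpha>r-1$. Let $\varphi_1$ be a homomorphism as in Theorem \ref{semiample}(2) for $Z=\{x\}$.
Choose $j$ with $\kappa_j>(r-1)^j$, and let
$\varphi_2:E^{\otimes j}\to\mathcal O_X^{\oplus\kappa_j}$ be surjective at $x$.

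Suppose that a nontrivial one-parameter subgroup is admissible for a value of
$(\varphi_1,\varphi_2)$ at $x$. Lemma \ref{positive}(1), applied to $\varphi_1$, shows that it has
no negative weight on $V$. Lemma \ref{positive}(2), applied to $\varphi_2$, then gives
$t^j>\kappa_j$ on $(r-1,r)$, which is false. So there is no such subgroup, and $E$ is \'etale
trivial by Corollary \ref{stablesection}.
\end{proof}

The last corollary shows that the range $[r,\infty)$ in Theorem \ref{thmA} cannot be enlarged.

\begin{corollary}
Suppose that $P-Q$ has no root in $[r,\infty)$. Let $E$ be any bundle of rank $r$ on $M$ whose
determinant has finite order, and let $x\in M$. Then for some $R=k(1+t)^N$ with $k\geq1$, there is a
homomorphism $(RP)(E)\to(RQ)(E)$ which is injective or surjective at $x$.
\end{corollary}

\begin{proof}
By Lemma \ref{torsion}, both $I_x(E)$ and $I_x(E^*)$ lie in $[r,\infty)$. If $P>Q$ there, apply
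Theorem \ref{thmC}(2). If $P<Q$ there, apply it to $E^*$ with $P$ and $Q$ interchanged, and
dualize.
\end{proof}

\end{document}
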